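\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teor]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\Omega}
\newcommand{\w}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\wit}{\widetilde}
\DeclareMathOperator{\spa}{span}
\begin{document}
\title[A short proof of persistence in parabolic PFDEs]{A short proof of the persistence criteria for non-autonomous quasimonotone parabolic systems with delay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Obaya and Sanz showed that a quasimonotone family of reaction-diffusion systems with delay is uniformly, or strictly, persistent above a minimal set when certain irreducible blocks of its linearization have positive principal spectrum. We give a short self-contained proof, which includes the existence of the continuous separations of type~II that define those spectra. The separations come from a Harnack inequality with an error term, obtained by compactness. Both persistence criteria come from one doubling estimate. Only mild solutions are used, so that $C^1$ regularity of the reaction term in the state variables is enough.
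\end{abstract}
\keywords{Monotone skew-product semiflows, continuous separation of type~II, principal spectrum, reaction-diffusion systems with delay, persistence}
\subjclass[2020]{35K58, 35R10, 37B55, 37C65}
\maketitle

\section{Introduction}\label{sec-intro}\noindent
This paper is concerned with quasimonotone systems of parabolic partial functional differential equations (PFDEs) with a finite delay, under Neumann, Robin or Dirichlet boundary conditions. The time dependence is driven by a minimal flow on a compact metric space, a setting which covers almost periodic coefficients, and the mild solutions generate a monotone skew-product semiflow. Given a minimal set $K$ of this semiflow, one asks whether the solutions starting above $K$ eventually keep a fixed distance from it, either in all the components (uniform persistence) or in some of them (strict persistence).

Obaya and Sanz~\cite[Theorem~5.4]{obsa19} gave spectral criteria for both properties, extending the results of Novo et al.~\cite{noos7} and of Obaya and Sanz~\cite{obsa} for equations which have either diffusion or delay. The linearization over $K$ is put in block triangular form, with irreducible diagonal blocks. Each of these admits a continuous separation of type~II, and hence has a principal spectrum. Uniform persistence holds if this spectrum is positive for the blocks which are fed by no other block, and strict persistence holds if it is positive for those which feed no other block.

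The proof in~\cite{obsa19} rests on a long chain of results. Classical regularity of the solutions and $C^1$ regularity of the semiflow are established first. The separations are obtained by adapting a theorem in Novo et al.~\cite{nonuobsa} and applying the abstract theory in Novo et al.~\cite{noos6}, which extends that of Pol\'{a}\v{c}ik and Tere\v{s}\v{c}\'{a}k~\cite{pote} and Shen and Yi~\cite{shyi}. Then each criterion is proved in three cases, by means of two abstract persistence theorems from~\cite{noos7}, an auxiliary family of nonhomogeneous scalar equations and a minorant family of nonlinear systems.

Our purpose is to prove the whole theorem without any of these tools. What we take for granted is the basic theory of the heat semigroup and the well-posedness of the equations. There are two main simplifications. The first is that a compactness argument gives a Harnack inequality with an arbitrarily small error term, and this weak inequality suffices to build the separation directly. The second is to apply the linearization to a vector supported on one block only. This yields a lower bound in all the components fed by that block, directly or not, and the two criteria are special cases of that bound. As a by-product, the Lipschitz and H\"{o}lder conditions (C2) and (C3) in~\cite{obsa19} are not needed, and the type of boundary condition may vary with the component.

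Several ingredients are borrowed. The use of return times to spread positivity comes from~\cite{nonuobsa}. The deduction of persistence from the doubling of a strongly positive vector comes from Theorem~3.3 in~\cite{noos7}. The contraction of oscillations by positive operators goes back to Birkhoff~\cite{birk} and Hopf~\cite{hopf}. It is usually derived from a Harnack, focusing or Doeblin condition, as in H\'{u}ska et al.~\cite{hups}, Mierczy\'{n}ski et al.~\cite{mino} and Bansaye et al.~\cite{bacg}, respectively. Our substitute for such a condition is proved like Ehrling's interpolation lemma, and it is iterated like the inequality of Lasota and Yorke~\cite{layo}.

The paper is arranged as follows. Section~\ref{sec-prelim} fixes the notation. Section~\ref{sec-pfde} presents the equations and three elementary properties of linear systems. In Section~\ref{sec-sep} continuous separations of type~II are built in an abstract setting. The theorem of Obaya and Sanz is stated and proved in Section~\ref{sec-pers}.

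\section{Some preliminaries}\label{sec-prelim}\noindent
Let $K$ be a compact metric space with a continuous flow $(t,p)\mapsto p{\cdot}t$, $t\in\R$. The flow is {\em minimal\/} if every forward semiorbit is dense. In that case $K$ is connected, and each nonempty open set $O\subset K$ has {\em bounded return times\/}: there is an $r>0$ such that every orbit visits $O$ in every closed time interval of length $r$. Indeed, finitely many of the open sets $\{p\mid p{\cdot}t\in O\}$, $t\ge 0$, cover $K$.

A Banach space $(X,\|\cdot\|)$ is {\em strongly ordered\/} if it is ordered by a closed convex cone $X_+$ with nonempty interior and $X_+\cap(-X_+)=\{0\}$. We write $\xi\ge 0$, $\xi>0$ and $\xi\gg 0$ when $\xi$ belongs to $X_+$, to $X_+\setminus\{0\}$ and to the interior of $X_+$, respectively. Having fixed $h\gg 0$, we set
\begin{equation}\label{order norm}
|\xi|=\min\{c\ge 0\mid -c\,h\le \xi\le c\,h\}\,,\qquad \mu(\xi)=\max\{c\in\R\mid \xi\ge c\,h\}\,.
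\end{equation}
Then $|\cdot|$ is a norm, monotone on $X_+$, and $|\xi|\le C\,\|\xi\|$. Here and below, $C$ denotes a positive constant which may change from line to line. The two norms need not be equivalent. The map $\mu$ is continuous, $-|\xi|\le\mu(\xi)\le|\xi|$, and $\mu(\xi)>0$ if and only if $\xi\gg 0$.

A {\em positive cocycle\/} on $X$ over $K$ is a family of linear operators $\Phi(t,p)$, for $t\ge 0$ and $p\in K$, which preserve $X_+$, such that $(t,p,\xi)\mapsto\Phi(t,p)\,\xi$ is continuous and
\[
\Phi(0,p)=\mathrm{Id}\,,\qquad \Phi(t+s,p)=\Phi(t,p{\cdot}s)\,\Phi(s,p)\,.
\]
Equivalently, $(t,p,\xi)\mapsto(p{\cdot}t,\Phi(t,p)\,\xi)$ is a monotone linear skew-product semiflow.

\section{Mild solutions of quasimonotone parabolic PFDEs with delay}\label{sec-pfde}\noindent
Let $\W$ be a compact metric space with a minimal flow, and let $U\subset\R^m$ be a bounded, connected open set with smooth boundary and outward normal $\nu$. For $\w\in\W$ and $i=1,\ldots,n$ we consider
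\begin{equation}\label{family}
\left\{\begin{array}{ll}
\partial_t y_i=d_i\Delta y_i+f_i(\w{\cdot}t,x,y(t,x),y(t-1,x))\,, & t>0\,,\ x\in U,\\[.1cm]
\alpha_i(x)\,y_i+\delta_i\,\partial_\nu y_i=0\,, & t>0\,,\ x\in\partial U,\\[.1cm]
y_i(s,x)=\varphi_i(s,x)\,, & s\in[-1,0]\,,\ x\in\bar U.
\end{array}\right.
\end{equation}
Here $d_i>0$, and either $\delta_i=1$ and $\alpha_i\ge 0$ is smooth (Neumann or Robin case), or $\delta_i=0$ and $\alpha_i\equiv 1$ (Dirichlet case). The hypotheses on $f(\w,x,y,\wit y)$ are the following, which are (C1) and (C4) in~\cite{obsa19}.
\begin{itemize}
\item[(F1)] The maps $f$, $D_yf$ and $D_{\wit y}f$ are continuous on $\W\times\bar U\times\R^n\times\R^n$.
\item[(F2)] $\partial f_i/\partial y_l\ge 0$ for $i\ne l$, and $\partial f_i/\partial\wit y_l\ge 0$ for all $i,l$.
\end{itemize}

\subsection{The skew-product semiflow}
We use the phase spaces of~\cite{obsa19}. Let $A_i$ be the operator $d_i\Delta$ with the $i$-th boundary condition. In the Neumann or Robin case, $E_i=C(\bar U)$. In the Dirichlet case, $E_i$ is the domain of $(-A_i)^\gamma$ in $L^{q_0}(U)$, where $m<q_0<\infty$ and $1/2+m/(2q_0)<\gamma<1$ are fixed, so that $E_i\hookrightarrow C^1(\bar U)$. With the pointwise order, the spaces $E_i$, $E=\prod_{i=1}^nE_i$ and $X=C([-1,0],E)$ are strongly ordered. Their norms are denoted by $\|\cdot\|$, whereas $\|\cdot\|_\infty$ is the maximum of the absolute values of all the components at all the points. We need two standard facts (see Henry~\cite[Chapter~1]{henr}, Lunardi~\cite[Chapter~3]{luna} and Smith~\cite[Chapter~7]{smit}).
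\begin{itemize}
\item[(H1)] The operators $e^{tA_i}$ form a semigroup of positive contractions of $C(\bar U)$, which is strongly continuous on $E_i$. For $t>0$ the operator $e^{tA_i}\colon C(\bar U)\to E_i$ is compact, and its norm is at most $C\,t^{-\gamma}$ on bounded time intervals.
\item[(H2)] If $g\in C(\bar U)$, $g\ge 0$ and $g\ne 0$, then $e^{tA_i}g\gg 0$ in $E_i$ for $t>0$.
\end{itemize}
The second one is the strong maximum principle together with Hopf's boundary lemma.

Let $A=\prod_{i=1}^n A_i$, and write $z_t(s)=z(t+s)$ for $s\in[-1,0]$. The {\em mild solution\/} $z(t)=z(t,\w,\varphi)$ of~\eqref{family} is the continuous $E$-valued map with $z_0=\varphi\in X$ and
\[
z(t)=e^{tA}\varphi(0)+\int_0^te^{(t-s)A}f(\w{\cdot}s,\cdot\,,z(s),z(s-1))\,ds\,,\quad t\ge 0\,.
\]
By the usual contraction argument (see Travis and Webb~\cite{trwe}, or apply~\cite[Chapter~3]{henr} on successive intervals of length one), it exists locally and it is unique, and $\tau(t,\w,\varphi)=(\w{\cdot}t,z_t(\w,\varphi))$ is a continuous semiflow defined on an open subset of $\R_+\times\W\times X$. For linear equations the solutions are global and they are the limits of their Picard iterates.

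\subsection{Linear systems}
Given continuous maps $a,b\colon[0,T]\times\bar U\to\R^{n\times n}$, consider
\begin{equation}\label{linear}
v'(t)=A\,v(t)+a(t)\,v(t)+b(t)\,v(t-1)\,,\qquad v_0=\xi\in X\,.
\end{equation}
The system is {\em cooperative\/} if $a_{il}\ge 0$ for $i\ne l$ and $b_{il}\ge 0$ for all $i,l$. We measure its coefficients by $\|(a,b)\|=\max_i\sum_l(\|a_{il}\|_\infty+\|b_{il}\|_\infty)$.

\begin{prop}\label{prop-linear}
Let $v$ be the mild solution of~\eqref{linear}, with $\|(a,b)\|\le\Lambda$.
\begin{itemize}
\item[(i)] If the system is cooperative and $\xi\ge 0$, then $v\ge 0$. Moreover, for $0\le s<t\le T$, each of the following conditions then implies that $v_i(t)\gg 0$:
\begin{itemize}
\item[(a)] $v_i(s)\ne 0$;
\item[(b)] $v_l(s)\gg 0$, $v_l(s-1)\gg 0$ and $a_{il}(s)+b_{il}(s)\ne 0$ for some $l\ne i$.
\end{itemize}
\item[(ii)] Let $\wit v$ be the solution with the same initial value and coefficients $\wit a,\wit b$, where $\|(\wit a,\wit b)\|\le\Lambda$ and $\|(a-\wit a,b-\wit b)\|\le\eta$. Then $\|v_T-\wit v_T\|\le C\,\eta\,\|\xi\|_\infty$, with $C=C(T,\Lambda)$.
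\item[(iii)] If $T\ge 2$, there is a compact set $Q=Q(T,\Lambda)\subset X$ such that $v_T\in Q$ whenever $\|\xi\|_\infty\le 1$.
\end{itemize}
\end{prop}
\begin{proof}
(i) Adding and subtracting $\Lambda v$ in~\eqref{linear}, we have
\[
v(t)=e^{(t-s)(A-\Lambda)}v(s)+\int_s^te^{(t-\sigma)(A-\Lambda)}\big[(a(\sigma)+\Lambda)\,v(\sigma)+b(\sigma)\,v(\sigma-1)\big]\,d\sigma\,.
\]
The matrices $a+\Lambda$ and $b$ are nonnegative. Hence so are the Picard iterates of this equation with $s=0$, and $v\ge 0$. Now look at the $i$-th component. In case~(a), the first term is strongly positive by (H2). In case~(b), the bracket is not zero at $\sigma=s$. Thus the integrand, which is nonnegative and continuous on $[s,t)$, is strongly positive at $\sigma=s$, and so is the integral.

(ii) By (H1) and Gronwall's lemma, $\|v_t\|_\infty$ and $\|\wit v_t\|_\infty$ are at most $e^{\Lambda t}\|\xi\|_\infty$. Therefore $v(t)-\wit v(t)=\int_0^te^{(t-s)A}g(s)\,ds$, with
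\[
\|g(s)\|_\infty\le\Lambda\,\|v_s-\wit v_s\|_\infty+\eta\,e^{\Lambda T}\|\xi\|_\infty\,.
\]
Gronwall's lemma again gives $\|g(s)\|_\infty\le C\,\eta\,\|\xi\|_\infty$. The claim follows from (H1), as $t^{-\gamma}$ is integrable on $(0,T)$.

(iii) These solutions are bounded by $e^{\Lambda T}$ for $\|\cdot\|_\infty$, so that (H1) gives
\[
\|v(t)-e^{\ep A}v(t-\ep)\|\le C\,\ep^{1-\gamma}\quad\text{for }\,0<\ep\le 1\le t\le T\,.
\]
Since $e^{\ep A}$ is compact from $C(\bar U)^n$ to $E$, the set $V$ of all their values at times $t\in[1,T]$ is totally bounded in $E$. Hence $e^{\ep A}\to\mathrm{Id}$ uniformly on $V$ as $\ep\to 0^+$, and the same inequality shows that the solutions are equicontinuous on $[1,T]$. The Arzel\`{a}--Ascoli theorem applies.
\end{proof}

This result also governs the nonlinear problem. The difference $w(t)=z(t,\w,\phi)-z(t)$, where $z(t)=z(t,\w,\varphi)$, is a mild solution of the cooperative system~\eqref{linear} with
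\begin{equation}\label{mean}
(a(t),b(t))=\int_0^1(D_yf,D_{\wit y}f)\big(\w{\cdot}t,\cdot\,,z(t)+\lambda w(t),z(t-1)+\lambda w(t-1)\big)\,d\lambda\,.
\end{equation}
In particular $\tau$ is {\em monotone\/}: if $\phi\ge\varphi$, then $z_t(\w,\phi)\ge z_t(\w,\varphi)$ while both exist.

\section{Continuous separations of type II and the principal spectrum}\label{sec-sep}\noindent
In this section $X$ is any strongly ordered Banach space, $h\gg 0$ is fixed, and $\Phi$ is a positive cocycle on $X$ over a compact minimal flow $K$. The following notion is due to Novo et al.~\cite{noos6}.

\begin{defi}
A {\em continuous separation of type\/}~II for $\Phi$ is given by subspaces $X_1(p)=\spa\{\psi(p)\}$ and $X_2(p)=\ker\ell_p$, $p\in K$, such that:
\begin{itemize}
\item[(S1)] $X=X_1(p)\oplus X_2(p)$, and $p\mapsto\psi(p)\in X$ and $p\mapsto\ell_p\in X^*$ are norm continuous;
\item[(S2)] $\psi(p)\gg 0$ and $\|\psi(p)\|=1$;
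\item[(S3)'] for some $T>0$, $\Phi(t,p)\,\xi=0$ whenever $t\ge T$, $\xi\in X_2(p)$ and $\xi>0$;
\item[(S4)] $\Phi(t,p)X_1(p)=X_1(p{\cdot}t)$ and $\Phi(t,p)X_2(p)\subset X_2(p{\cdot}t)$ for $t\ge 0$;
\item[(S5)] for some $C,\delta>0$, $\|\Phi(t,p)\,\xi\|\le C\,e^{-\delta t}\,\|\xi\|\,\|\Phi(t,p)\,\psi(p)\|$ whenever $t\ge 0$, $p\in K$ and $\xi\in X_2(p)$.
\end{itemize}
\end{defi}

The next statement is a version of Theorem~5.4 in~\cite{noos6}, for which we give a direct proof. Recall the notation~\eqref{order norm}.

\begin{teor}\label{teor-sep}
Assume that there are $T>0$ and a compact set $Q\subset X$ such that:
\begin{itemize}
\item[(P1)] $\Phi(t,p)\,h\gg 0$ for $t\ge 0$ and $p\in K$;
\item[(P2)] for each $t$, $p\mapsto\Phi(t,p)$ is continuous for the operator norm given by $|\cdot|$;
\item[(P3)] $\Phi(T,p)\,\xi\in Q$ for $p\in K$ and $|\xi|\le 1$;
\item[(P4)] for $p\in K$ and $\xi\ge 0$, either $\Phi(T,p)\,\xi=0$ or $\Phi(T,p)\,\xi\gg 0$.
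\end{itemize}
Then $\Phi$ admits a continuous separation of type~{\rm II}.
\end{teor}
\begin{proof}
Write $u(t)=u(t,p)=\Phi(t,p)\,h$ and $P_p=\Phi(2T,p)$. By (P1) there is a $c\in(0,1)$ with $c\,h\le u(t,p)\le c^{-1}h$ on $[0,2T]\times K$. None of the constants below depends on $p$.

\smallskip\noindent{\bf Step 1}: {\em a Harnack inequality with an error term}. For each $\ep>0$ there is a $C_\ep\ge 1$ such that
\begin{equation}\label{harnack}
|P_p\,\xi|\le\ep\,|\xi|+C_\ep\,\mu(P_p\,\xi)\quad\text{for }\,p\in K\,\text{ and }\,\xi\ge 0\,.
\end{equation}
Otherwise, as $|P_p\,\xi|\le c^{-1}|\xi|$, there are sequences $p_N\in K$ and $\xi_N\ge 0$ with $|\xi_N|=1$, $|P_{p_N}\xi_N|>\ep$ and $\mu(P_{p_N}\xi_N)\to 0$. By (P3) we may assume that $p_N\to p$ and $\Phi(T,p_N)\,\xi_N\to\eta\ge 0$. Then $P_{p_N}\xi_N\to\Phi(T,p{\cdot}T)\,\eta$. This limit is neither zero nor strongly positive, contrary to (P4).

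The error term can be absorbed along $u$. Since $\mu(u(t+2T))\ge c\,\mu(u(t))$, inequality~\eqref{harnack} with $\ep=c/2$ shows that $\theta(t)=|u(t)|/\mu(u(t))$ satisfies
\[
\theta(t+2T)\le\tfrac12\,\theta(t)+C_{c/2}\,.
\]
Also $\theta\le c^{-2}$ on $[0,2T]$. Thus $\theta\le R=\max\{c^{-2},2\,C_{c/2}\}$ on $\R_+$, and so
\begin{equation}\label{ratio}
|u(t)|\le R\,\mu(u(t))\le (R/c)\,|u(t+s)|\quad\text{for }\,t\ge 0\,\text{ and }\,0\le s\le 2T\,.
\end{equation}

\smallskip\noindent{\bf Step 2}: {\em decay of oscillations}. Take $\ep=c/(4R)$ and $\kappa=1/(4C_\ep)$. Fix $t\ge 0$ and write $u=u(t)$ and $P=P_{p{\cdot}t}$. If $0\le\eta\le u$, one of the vectors $\eta$ and $u-\eta$, call it $\zeta$, has $|P\zeta|\ge|Pu|/2$. By~\eqref{ratio}, $\ep\,|\zeta|\le\ep\,|u|\le|Pu|/4$. Hence~\eqref{harnack} gives $\mu(P\zeta)\ge\kappa\,|Pu|$, so that $P\zeta\ge\kappa\,Pu$. That is,
\[
\text{either}\quad \kappa\,Pu\le P\eta\le Pu\quad\text{or}\quad 0\le P\eta\le(1-\kappa)\,Pu\,.
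\]
Now let $\xi\in X$. A bound $\alpha\,u(t)\le\Phi(t,p)\,\xi\le\beta\,u(t)$ remains true at all later times. If $\alpha<\beta$, the choice $\eta=(\Phi(t,p)\,\xi-\alpha\,u)/(\beta-\alpha)$ shows that, at time $t+2T$, the interval $[\alpha,\beta]$ can be replaced by a subinterval of length $(1-\kappa)(\beta-\alpha)$. Starting with $[\mu(\xi),|\xi|]$ at $t=0$, we get nested intervals which shrink geometrically to a point $\ell_p(\xi)$. So, with $\Psi(t,p)=\Phi(t,p)/|u(t,p)|$, there are $M,\delta>0$ such that
\begin{equation}\label{decay}
\mu(\xi)\le\ell_p(\xi)\le|\xi|\quad\text{and}\quad |\Psi(t,p)\,(\xi-\ell_p(\xi)\,h)|\le M\,e^{-\delta t}\,|\xi|
\end{equation}
for all $t\ge 0$, $p\in K$ and $\xi\in X$.

\smallskip\noindent{\bf Step 3}: {\em the spaces $X_2(p)$}. As $|\Psi(t,p)\,h|=1$, the number $\ell_p(\xi)$ is the only $\ell\in\R$ with $|\Psi(t,p)(\xi-\ell\,h)|\to 0$ as $t\to\infty$. Therefore $\ell_p$ is linear, $\ell_p\in X^*$, and
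\[
X_2(p)=\ker\ell_p=\{\xi\in X\mid |\Psi(t,p)\,\xi|\to 0\,\text{ as }\,t\to\infty\}\,.
\]
Since $|u(t+s,p)|\le|u(s,p)|\,|u(t,p{\cdot}s)|$, this description gives $\Phi(s,p)X_2(p)\subset X_2(p{\cdot}s)$. By~\eqref{decay} these spaces contain no strongly positive vector, so that (S3)' follows from (P4). Next, for $p,q\in K$ and $|\xi|\le 1$, write
\[
(\ell_q(\xi)-\ell_p(\xi))\,\Psi(t,p)\,h=\Psi(t,p)(\xi-\ell_p(\xi)\,h)-\Psi(t,p)(\xi-\ell_q(\xi)\,h)\,.
\]
By~\eqref{decay}, $|\ell_q(\xi)-\ell_p(\xi)|\le 2Me^{-\delta t}+2\,|\Psi(t,p)-\Psi(t,q)|$. Taking $t$ large and then $q$ near $p$, we see from (P2) that $p\mapsto\ell_p$ is norm continuous.

\smallskip\noindent{\bf Step 4}: {\em the spaces $X_1(p)$}. The maps $\chi_t(p)=\Psi(t,p{\cdot}(-t))\,h$ are continuous from $K$ to $X$. They satisfy $|\chi_t(p)|=1$, $R^{-1}h\le\chi_t(p)\le h$ by~\eqref{ratio}, and
\begin{equation}\label{pullback}
\chi_{t+s}(q{\cdot}t)=\frac{\Phi(t,q)\,\chi_s(q)}{|\Phi(t,q)\,\chi_s(q)|}\quad\text{for }\,t,s\ge 0\,\text{ and }\,q\in K.
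\end{equation}
Apply~\eqref{decay} at $q$ to $\xi=\chi_s(q)$ and divide by $\ell_q(\xi)\ge 1/R$. We find that a positive multiple of $\chi_{t+s}(q{\cdot}t)$ lies within $RMe^{-\delta t}$ of $\chi_t(q{\cdot}t)$. Both are unit vectors for $|\cdot|$, and hence
\[
|\chi_{t+s}(p)-\chi_t(p)|\le 2RM\,e^{-\delta t}\quad\text{for }\,t,s\ge 0\,\text{ and }\,p\in K.
\]
For $t=T$ the denominator in~\eqref{pullback} is at least $c/R$. So the maps $\chi_{T+s}$ take values in the compact set $\{\lambda\,\xi\mid 0\le\lambda\le R/c,\ \xi\in Q\}$, on which the identity is uniformly continuous from $|\cdot|$ to $\|\cdot\|$. Consequently $\chi_t$ converges in $X$, uniformly on $K$, to a continuous map $\chi$ with $R^{-1}h\le\chi\le h$. Set $\psi=\chi/\|\chi\|$. Then (S2) holds, and (S1) holds because $\ell_p(\chi(p))\ge 1/R$. Letting $s\to\infty$ in~\eqref{pullback} completes (S4).

Finally, let $\xi\in X_2(p)$ and $t\ge T$. Using (P3), \eqref{decay} and~\eqref{ratio} in turn,
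\[
\|\Phi(t,p)\,\xi\|\le C\,|\Phi(t-T,p)\,\xi|\le C\,e^{-\delta t}\,|\xi|\,|u(t-T)|\le C\,e^{-\delta t}\,\|\xi\|\,|u(t)|\,.
\]
The resulting bound also holds for $t\le T$, where $|u(t)|\ge c$ and the operators $\Phi(t,p)$ are uniformly bounded, by the Banach--Steinhaus theorem. Since $|u(t)|\le R\,|\Phi(t,p)\,\chi(p)|\le C\,\|\Phi(t,p)\,\psi(p)\|$, we obtain (S5).
\end{proof}

Given a continuous separation of type~II, we have $\Phi(t,p)\,\psi(p)=\rho(t,p)\,\psi(p{\cdot}t)$ for a continuous scalar cocycle $\rho>0$. The {\em principal spectrum\/} $\Sigma$ (see Mierczy\'{n}ski and Shen~\cite{mish}) is the spectrum of $\rho$ in the sense of Sacker and Sell~\cite{sase}: $\lambda\notin\Sigma$ if and only if $e^{-\lambda t}\rho(t,p)$ has an exponential dichotomy over $K$. As $\rho$ is scalar and $K$ is connected, this means that for some $C,\beta>0$ one of the inequalities
\begin{equation}\label{dichotomy}
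\rho(t,p)\le C\,e^{(\lambda-\beta)t}\,,\qquad \rho(t,p)\ge C^{-1}e^{(\lambda+\beta)t}
\end{equation}
holds on the whole of $\R_+\times K$.

\begin{prop}\label{prop-growth}
If $\Sigma\subset(0,\infty)$, then $\mu(\Phi(t,p)\,h)\to\infty$ as $t\to\infty$, uniformly on $K$.
\end{prop}
\begin{proof}
The two alternatives in~\eqref{dichotomy} define disjoint open sets of values of $\lambda$, which cover $(-\infty,0]$. The second set contains all sufficiently negative $\lambda$, because $\rho$ has a positive minimum on $[0,1]\times K$. Hence it contains $0$, and $\rho\to\infty$ uniformly on $K$. Since $C^{-1}h\le\psi\le C\,h$ on $K$, we have $\Phi(t,p)\,h\ge C^{-2}\rho(t,p)\,h$.
\end{proof}

\section{Uniform and strict persistence above a minimal set}\label{sec-pers}\noindent
We return to~\eqref{family} under (F1) and (F2), with $X=C([-1,0],E)$. Fix $h\gg 0$ in $X$ with $\|h\|_\infty\le 1$, so that $\|\xi\|_\infty\le|\xi|\le C\,\|\xi\|$. Let $K\subset\W\times X$ be a {\em minimal set with a flow extension}, that is, a compact invariant set on which $\tau$ extends to a minimal flow $p{\cdot}t$. For $p=(\w,\varphi)\in K$ and $x\in\bar U$, put
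\[
a(p)(x)=D_yf(\w,x,\varphi(0,x),\varphi(-1,x))\,,\quad b(p)(x)=D_{\wit y}f(\w,x,\varphi(0,x),\varphi(-1,x))\,.
\]
The linearized systems
\begin{equation}\label{variational}
v'(t)=A\,v(t)+a(p{\cdot}t)\,v(t)+b(p{\cdot}t)\,v(t-1)\,,\qquad v_0=\xi\,,
\end{equation}
are cooperative, and so $\Phi(t,p)\,\xi=v_t$ is a positive cocycle over $K$. Its nonlinear counterpart is
\[
W(t,p,\xi)=z_t(\w,\varphi+\xi)-z_t(\w,\varphi)\,.
\]
Where defined, $W$ is nondecreasing in $\xi$, and $W(t+s,p,\xi)=W(t,p{\cdot}s,W(s,p,\xi))$. Besides, for fixed $T>0$ and $\xi\in X$,
\begin{equation}\label{derivative}
\lim_{\ep\to 0^+}\ \sup_{p\in K}\,\|\ep^{-1}W(T,p,\ep\,\xi)-\Phi(T,p)\,\xi\|=0\,.
\end{equation}
Indeed, $\tau$ is continuous on an open set containing the compact set $[0,T]\times K$. So $W(t,p,\ep\,\xi)$ is defined for $(t,p)\in[0,T]\times K$ if $\ep$ is small, and it tends to zero uniformly. The coefficients~\eqref{mean} then tend uniformly to those of~\eqref{variational}, and Proposition~\ref{prop-linear}~(ii) gives~\eqref{derivative}.

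For $i\ne l$, let $\bar a_{il}$ and $\bar b_{il}$ be the suprema of $a_{il}(p)(x)$ and $b_{il}(p)(x)$ over $K\times\bar U$. Set $\bar a_{ii}=\bar b_{ii}=0$ and $\bar A+\bar B=[\bar a_{il}+\bar b_{il}]$. We draw an {\em arrow\/} $l\to i$ if $\bar a_{il}+\bar b_{il}>0$, and we say that $l$ {\em leads to\/} $i$ if $l=i$ or there is a chain of arrows from $l$ to $i$. Positivity travels along these chains in a bounded time, in the linear and the nonlinear problems alike.

\begin{prop}\label{prop-spread}
There is a $t_*\ge 2$ with the following property. Let $p\in K$ and $\xi\ge 0$, and let $v_t$ be either $\Phi(t,p)\,\xi$, or $W(t,p,\xi)$ if the latter exists for all $t\ge 0$. If $v_l(s)\ne 0$ for some $s\ge 0$ and $l$ leads to $i$, then the $i$-th component of $v_t$ is strongly positive for every $t\ge s+t_*$.
\end{prop}
\begin{proof}
For each arrow $l\to i$, the set $O_{il}=\{q\in K\mid a_{il}(q)+b_{il}(q)\ne 0\}$ is open and nonempty. Let $r$ be a common bound for the return times of these sets. In both cases $v$ solves a cooperative system~\eqref{linear}, and the sum of the $(i,l)$ entries of its coefficients is not zero at time $\sigma$ if $p{\cdot}\sigma\in O_{il}$. For $W$, this is because the corresponding integrand in~\eqref{mean} is continuous, nonnegative and nonzero at $\lambda=0$.

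Let $v_l(s)\ne 0$ and $l\to i$. Choose $\sigma\in[s+2,s+2+r]$ with $p{\cdot}\sigma\in O_{il}$. Proposition~\ref{prop-linear}~(i) gives first $v_l(\sigma)\gg 0$ and $v_l(\sigma-1)\gg 0$, and then $v_i(s+r+3)\gg 0$. If $l$ just leads to $i$, at most $n-1$ arrows are needed, so that $v_i(t)\gg 0$ for all $t>s+(n-1)(r+3)$. It suffices to take $t_*=n\,(r+3)$.
\end{proof}

The following notions are those of~\cite{noos7,obsa,obsa19}.

\begin{defi}\label{defi-pers}
(i) The semiflow $\tau$ is {\em uniformly persistent strongly above\/} $K$ if there is a $\psi_0\gg 0$ in $X$ such that, whenever $(\w,\varphi)\in K$ and $\phi\gg\varphi$, one has $z_t(\w,\phi)\ge z_t(\w,\varphi)+\psi_0$ from some time on.

(ii) It is {\em strictly persistent at $0$ above\/} $K$ if there are $\psi_1,\ldots,\psi_N>0$ in $X$ such that, whenever $(\w,\varphi)\in K$, $\phi\ge\varphi$ and $\phi(0)>\varphi(0)$, there is a $j$ with $z_t(\w,\phi)\ge z_t(\w,\varphi)+\psi_j$ from some time on.
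\end{defi}

As $\tau$ is a local semiflow, these inequalities refer to times at which $z_t(\w,\phi)$ exists. Thus only the solutions defined for all $t\ge 0$ have to be considered.

The indexes $1,\ldots,n$ fall into classes $I_1,\ldots,I_k$, two of them being in the same class if each leads to the other. We number the classes so that no arrow goes from a class to an earlier one. After a permutation of the variables, this is the block lower triangular form of $\bar A+\bar B$, with blocks $\bar A_{ij}+\bar B_{ij}$ and irreducible diagonal blocks. As usual, a $1\times 1$ block counts as irreducible.

\begin{teor}[Obaya and Sanz~\cite{obsa19}]\label{teor-main}
Assume {\rm (F1)} and {\rm (F2)}, and let $K$ be a minimal set for $\tau$ with a flow extension. For $j=1,\ldots,k$, let $X^j=C([-1,0],\prod_{i\in I_j}E_i)$ and let $L_j$ be the linear skew-product semiflow on $K\times X^j$ induced by the systems
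\begin{equation}\label{block}
v_i'(t)=A_i\,v_i(t)+\sum_{l\in I_j}\big(a_{il}(p{\cdot}t)\,v_l(t)+b_{il}(p{\cdot}t)\,v_l(t-1)\big)\,,\quad i\in I_j\,.
\end{equation}
Then $K\times\{0\}$ is a minimal set for $L_j$ which admits a continuous separation of type~{\rm II}. Let $\Sigma_j$ be its principal spectrum, and let
\begin{align*}
I&=\{j\mid \bar A_{ji}+\bar B_{ji}=0\,\text{ for all }\,i\ne j\}\,,\\
J&=\{j\mid \bar A_{ij}+\bar B_{ij}=0\,\text{ for all }\,i\ne j\}\,,
\end{align*}
so that $I=J=\{1\}$ if $k=1$.
\begin{itemize}
\item[(i)] If $\Sigma_j\subset(0,\infty)$ for all $j\in I$, then $\tau$ is uniformly persistent strongly above~$K$.
\item[(ii)] If $\Sigma_j\subset(0,\infty)$ for all $j\in J$, then $\tau$ is strictly persistent at $0$ above~$K$.
\end{itemize}
\end{teor}
\begin{proof}
We regard $X^j$ as a subspace of $X$, extending by zero. Let $g_j$ be obtained from $h$ by keeping the components in $I_j$ and setting the others to zero. Let $G_j$ be obtained likewise by keeping all the components to which $I_j$ leads. Then $0<g_j\le G_j\le h$.

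\smallskip\noindent{\bf Step 1}: {\em the separations}. The set $K\times\{0\}$ is minimal because $K$ is. As $L_j$ is its own linearization, we have to find a separation for the positive cocycle $\Phi_j$ given by~\eqref{block}. We apply Theorem~\ref{teor-sep} in $X^j$, with $g_j$ in the role of $h$ and $T=t_*+1$. Conditions (P1), (P2) and (P3) follow from items (i), (ii) and (iii) of Proposition~\ref{prop-linear}, respectively.

By (F2), the systems~\eqref{variational} inherit the block triangular structure of $\bar A+\bar B$. Hence, by uniqueness, for $\xi\in X^j$ the blocks of $\Phi(t,p)\,\xi$ before the $j$-th one vanish, and the $j$-th one is $\Phi_j(t,p)\,\xi$. Now let $\xi\ge 0$ in $X^j$. If $\Phi_j(1,p)\,\xi=0$, then $\Phi_j(T,p)\,\xi=0$. If not, the solution has $v_l(s)\ne 0$ for some $l\in I_j$ and $s\in[0,1]$, and Proposition~\ref{prop-spread} gives $\Phi_j(T,p)\,\xi\gg 0$ in $X^j$. This is (P4).

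\smallskip\noindent{\bf Step 2}: {\em a lower bound from one block}. Assume that $\Sigma_j\subset(0,\infty)$. We claim that there is an $\ep_j>0$ such that
\begin{equation}\label{claim}
W(t,p,\xi)\ge\ep_j\,G_j\quad\text{for all large }t\,,
\end{equation}
whenever $p\in K$, $\xi\ge 0$, the solution is global, and $\xi_l(0)\ne 0$ for some $l$ which leads to $I_j$.

By Proposition~\ref{prop-spread} and the compactness of $K$, there is a $\kappa>0$ with $\Phi(t_*,q)\,g_j\ge\kappa\,G_j$ for all $q\in K$. By Proposition~\ref{prop-growth}, there is a $t_1>0$ with $\Phi(t_1,q)\,g_j\ge\Phi_j(t_1,q)\,g_j\ge(3/\kappa)\,g_j$ for all $q\in K$. So, for $T_j=t_1+t_*$,
\[
\Phi(T_j,q)\,g_j\ge 3\,G_j\quad\text{for all }\,q\in K.
\]
By~\eqref{derivative}, there is an $\ep_j>0$ such that $W(T_j,q,\ep\,g_j)\ge\ep\,(3\,G_j-h)$ for $q\in K$ and $0<\ep\le\ep_j$. Also $W(T_j,q,\ep\,g_j)\ge 0$. Using the first bound for the components kept in $G_j$ and the second one for the rest, we get $W(T_j,q,\ep\,g_j)\ge 2\,\ep\,G_j$. By monotonicity, $w_t=W(t,p,\xi)$ satisfies
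\begin{equation}\label{doubling}
w_t\ge\ep\,g_j\quad\Longrightarrow\quad w_{t+T_j}\ge 2\,\ep\,G_j\ge 2\,\ep\,g_j\qquad(t\ge 0\,,\ 0<\ep\le\ep_j)\,.
\end{equation}
By Proposition~\ref{prop-spread} and continuity, there is an integer $N\ge 1$ with $w_t\ge 2^{-N}\ep_j\,g_j$ for all $t\in[t_*,t_*+T_j]$. Applying~\eqref{doubling} $N$ times, we obtain $w_t\ge\ep_j\,G_j$ on an interval of length $T_j$. Further applications with $\ep=\ep_j$ extend this bound to all later times, which proves~\eqref{claim}.

\smallskip\noindent{\bf Step 3}: {\em the two criteria}. If $j\notin I$, some arrow enters $I_j$ from an earlier class. Therefore every index is reached from a class $I_j$ with $j\in I$. Under the hypothesis in~(i), the bound~\eqref{claim} applies to $\xi=\phi-\varphi\gg 0$ for all $j\in I$. Thus~(i) holds with $\psi_0=(\min_{j\in I}\ep_j)\,h$.

If $j\notin J$, some arrow goes from $I_j$ to a later class. Therefore every index leads to a class $I_j$ with $j\in J$. Under the hypothesis in~(ii), if $\xi=\phi-\varphi\ge 0$ and $\xi(0)\ne 0$, then~\eqref{claim} applies for some $j\in J$. Thus~(ii) holds with the collection $\{\ep_j\,G_j\mid j\in J\}$.
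\end{proof}

\end{document}
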